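\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\al}{{\alpha}}
\newcommand{\ga}{{\gamma}}
\newcommand{\vp}{{\varphi}}
\newcommand{\p}{{\partial}}

\begin{document}
\title[Semialgebraic equations on curves: a short proof]
{Semialgebraic $\cC^m$ solutions of linear equations on curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(x)\cdot F_x=B(x)$ be a multiplicative system of semialgebraic linear equations for a field of $m$-jets $F$ on a one-dimensional set $X\subset\IR^n$. Bierstone and Campesato proved that, if some $\cC^m$ Whitney field solves the system, then so does a semialgebraic one. We give a short, self-contained proof. It produces a semialgebraic $\cC^m$ function directly, as a sum of rescaled bump functions, and uses no extension or gluing theorem for Whitney fields. The same argument works in every o-minimal expansion of the real field.
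\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}
Suppose that a system of linear equations with semialgebraic coefficients, imposed on the $m$-jets of an unknown function at the points of a set $X\subset\IR^n$, has a $\cC^m$ solution. Must it have a solution that is both $\cC^m$ and semialgebraic?

The question includes the semialgebraic Whitney extension problem of Bierstone and Milman, and a problem of Fefferman and Koll\'ar \cite{FK}. Aschenbrenner and Thamrongthanyalak solved the extension problem for $m=1$ \cite{AT}. Bierstone, Campesato and Milman treated both problems with a loss of derivatives \cite{BCM}, and Fefferman and Luli settled the case $n=2$ without loss \cite{FL}. Bierstone and Campesato recently settled the case $\dim X=1$, for all $m$ and $n$ \cite[Theorem 1.2]{BC}. Our purpose is to give a simpler proof of their theorem, which is Theorem \ref{thm:main} below.

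The only earlier proof we know of is the one in \cite{BC}. It eliminates the derivatives along each branch of $X$ from the equations, sorts the branches at a singular point by tangent direction, and selects a semialgebraic jet field on each branch. The longest step is to show that the fields on tangent branches fit together \cite[Claims 2.4--2.6]{BC}. Different tangent directions are then joined by {\L}ojasiewicz's gluing theorem. To obtain a function from the resulting field, one applies the extension theorem of Kurdyka and Paw{\l}ucki \cite{KP}.

Two observations allow us to omit the elimination, the sorting, the comparison of branches, and the gluing and extension theorems. First, we take as unknowns the coefficients of a sum of rescaled bump functions, instead of the jets on the branches. The sum is of class $\cC^m$ at the singular point whenever its coefficients are semialgebraic and tend to zero, so there is no compatibility to check. Secondly, the elimination can be replaced by the fact that a smooth function $E(s,t)$ which vanishes along the diagonal to a given order in $s$ does so also in $t$. By slicing with spheres, we handle all tangent directions, and the regular part of $X$, in one construction.

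Several ideas come from earlier work. The plan of choosing data semialgebraically on each member of a one-parameter family of slices, and letting semialgebraicity control the derivatives in the parameter, is due to Fefferman and Luli \cite{FL}, and is followed in \cite{BC}. Our Lemma \ref{lem:diag} takes the place of \cite[Lemma 5.1]{FL} and \cite[Lemma 2.1]{BC}; its first part, and the multiplication by powers of the slicing function, come from the proof of the latter. The admissibility condition \eqref{eq:adm} is in the spirit of Glaeser refinement \cite{G}. Adding one piece of a set at a time, with a cutoff scaled to the distance from the earlier pieces, is familiar from proofs of the definable version of Whitney's extension theorem \cite{W}; see \cite{KP} and \cite[\S\S5,\,6]{KPV}.

\subsection{Notation}
Fix integers $m\geq0$ and $n,D\geq1$. Let $\cP$ be the space of polynomial functions of degree at most $m$ on $\IR^n$. Norms on finite-dimensional spaces are Euclidean. If $h$ is an $\IR^D$-valued $\cC^m$ function near $a$, then $J_ah\in\cP^D$ is its Taylor polynomial of order $m$ at $a$.

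A \emph{field of $m$-jets} on $X\subset\IR^n$ is a family $F=(F_a)_{a\in X}$ of elements of $\cP^D$. We regard each $F_a$ as a function on $\IR^n$, so that the coefficients of the jet at $a$ are the derivatives $\p^\al F_a(a)$, $|\al|\leq m$. The field is \emph{semialgebraic} if the map $a\mapsto F_a$ is.

\subsection{Recall on Whitney fields and semialgebraic sets}\label{subsec:recall}
A field $F$ is a $\cC^m$ \emph{Whitney field} if, for every $p\in X$ and $|\al|\leq m$,
\begin{equation}\label{eq:Whitney}
\p^\al(F_a-F_b)(a)=o(|a-b|^{m-|\al|})\quad\text{as } a,b\to p \text{ in } X.
\end{equation}
By Taylor's theorem, $(J_ah)_{a\in X}$ is such a field whenever $h$ is $\cC^m$ near $X$.

We use the following basic facts \cite[Chapts.\,1--4,\,7]{vdD}.
\begin{enumerate}
\item[(S1)] A set described by a first-order formula in semialgebraic data is semialgebraic.
\item[(S2)] A semialgebraic function on an interval has one-sided limits in $[-\infty,\infty]$, also at the endpoints. For each $q$, it is $\cC^q$ outside a finite set.
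\item[(S3)] Let $X\subset\IR^n$ be semialgebraic, $\dim X\leq1$. Then $\overline X\setminus X$ is finite. Moreover, there is a finite set $S\subset(0,\infty)$ such that, on each component of $(0,\infty)\setminus S$, the set $X\cap\{|x|=t\}$ consists of a constant number $r\geq0$ of distinct points $\ga_1(t),\ldots,\ga_r(t)$, depending semialgebraically on $t$.
\end{enumerate}
The last assertion is cell decomposition for the set $\{(|x|,x):x\in X\}$.

If $u$ is a bounded semialgebraic function on $(0,\varepsilon)$, then
\begin{equation}\label{eq:tu}
t\,u'(t)\to0\quad\text{as } t\to0+.
\end{equation}
This is well known (cf.\ \cite[Lemma 5.1]{BC}): the limit exists by (S2), and if it were nonzero, then $|u|$ would grow at least like $|\log t|$.

\subsection{Semialgebraic equations and main results}
Let $X\subset\IR^n$ be semialgebraic, and put $d=\dim\cP^D$. Let $A$ be a $k\times d$ matrix of semialgebraic functions on $X$, and let $B:X\to\IR^k$ be semialgebraic. No continuity is assumed. For $x\in X$ and an $\IR^D$-valued $\cC^m$ function $h$ near $x$, write
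\begin{equation*}
L_xh:=A(x)\cdot\big(\p^\al h(x)\big)_{|\al|\leq m}.
\end{equation*}
The system $A(x)\cdot F_x=B(x)$ then reads
\begin{equation}\label{eq:eq}
L_xF_x=B(x),\quad x\in X.
\end{equation}
As in \cite{BC}, it is called \emph{multiplicative} if the kernel of each $A(x)$ is a module over the ring of $m$-jets at $x$. Equivalently,
\begin{equation}\label{eq:mult}
L_xh=0\quad\Longrightarrow\quad L_x(\vp h)=0
\end{equation}
for every real-valued $\cC^m$ function $\vp$ near $x$.

\begin{theorem}\label{thm:main}
Suppose that $\dim X\leq1$, that the system \eqref{eq:eq} is multiplicative, and that it is satisfied by a $\cC^m$ Whitney field $F$ on $X$. Then there is a semialgebraic $\cC^m$ function $g$ on the open set $\Omega:=\IR^n\setminus(\overline X\setminus X)$, with values in $\IR^D$, such that $L_xg=B(x)$ for all $x\in X$. In particular, $G:=(J_xg)_{x\in X}$ is a semialgebraic $\cC^m$ Whitney field satisfying \eqref{eq:eq}.
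\end{theorem}

The last assertion is \cite[Theorem 1.2]{BC}. The version for functions on $\IR^n$ \cite[Corollary 1.4]{BC} follows at once.

\begin{corollary}\label{cor:fn}
Suppose that $\dim X\leq1$ and that \eqref{eq:eq} is multiplicative. If some $f\in\cC^m(\IR^n,\IR^D)$ satisfies $L_xf=B(x)$ for all $x\in X$, then $f$ can be chosen semialgebraic.
\end{corollary}

\begin{proof}
Extend $A$ and $B$ by zero to $\overline X$, and apply the theorem to the field $(J_xf)_{x\in\overline X}$. In this case $\Omega=\IR^n$.
\end{proof}

\begin{remark}
When $A$ is the identity matrix and $X$ is closed, Theorem \ref{thm:main} says that a semialgebraic Whitney field on $X$ extends to a semialgebraic $\cC^m$ function on $\IR^n$. Thus this case of the theorem of \cite{KP} is a consequence of the proof below.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

We assume the hypotheses of Theorem \ref{thm:main} throughout this section. After dividing $A(x)$ and $B(x)$ by $1+|A(x)|$, we can suppose that $A$ is bounded.

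The plan is to choose a function $h_t$ for each radius $t>0$, semialgebraically in $t$, and to put $g(x):=h_{|x|}(x)$. The jet of $g$ involves the derivatives of $h_t$ in $t$, so it is not enough that $h_t$ solve the equations on the sphere $|x|=t$. We begin with a stronger condition, which is enough, and which still concerns only one value of $t$ at a time.

Let $\tau$ be the function $y\mapsto|y|$. For $x\in X\setminus\{0\}$ and $\ell=0,\ldots,m$, set
\begin{equation*}
L^\ell_xh:=L_x\big((\tau-\tau(x))^\ell\,h\big),\qquad B_\ell(x):=L^\ell_xF_x.
\end{equation*}
Thus $L^0_x=L_x$ and $B_0=B$. By Leibniz's rule, $L^\ell_xh$ is a linear combination of the derivatives $\p^\al h(x)$ with $|\al|\leq m-\ell$, whose (matrix) coefficients are semialgebraic and locally bounded on $X\setminus\{0\}$. We say that $h\in\cC^m(\IR^n,\IR^D)$ is \emph{admissible} at $a\in X\setminus\{0\}$ if
\begin{equation}\label{eq:adm}
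L^\ell_xh-B_\ell(x)=o(|x-a|^\ell)\quad\text{as } x\to a\text{ in } X,\qquad \ell=0,\ldots,m.
\end{equation}

\begin{lemma}\label{lem:diag}
\textup{(1)} The functions $B_\ell$ are semialgebraic.

\smallskip\noindent
\textup{(2)} If $J_ah=F_a$, then $h$ is admissible at $a$.

\smallskip\noindent
\textup{(3)} Let $I\subset(0,\infty)$ be an open interval, and let $\ga:I\to X$ be semialgebraic, with $|\ga(t)|=t$. Let $h(t,x)=h_t(x)$ be of class $\cC^{2m+1}$ on $I\times\IR^n$, and suppose that $h_t$ is admissible at $\ga(t)$ for every $t\in I$. Then $g(x):=h(|x|,x)$ satisfies $L_{\ga(s)}g=B(\ga(s))$ for all but finitely many $s\in I$.
\end{lemma}

\begin{proof}
(1) Let $\sigma_x\in\cP^D$ be the solution of least norm of $L_x\sigma_x=B(x)$. It is semialgebraic in $x$, by (S1). Since $L_x(F_x-\sigma_x)=0$, \eqref{eq:mult} gives $B_\ell(x)=L^\ell_x\sigma_x$.

\smallskip\noindent
(2) By Taylor's theorem and \eqref{eq:Whitney},
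\begin{equation*}
\p^\al(h-F_x)(x)=\p^\al(h-J_ah)(x)+\p^\al(F_a-F_x)(x)=o(|x-a|^{m-|\al|}).
\end{equation*}
The left-hand side of \eqref{eq:adm} is $L^\ell_x(h-F_x)$, which involves these derivatives only for $|\al|\leq m-\ell$.

\smallskip\noindent
(3) By (1) and (S2), after removing finitely many points and passing to one of the remaining intervals, we can assume that $\ga(s)$, $B_\ell(\ga(s))$ and the coefficients of $L^\ell_{\ga(s)}$ are $\cC^{m+1}$ in $s$. Then
\begin{equation*}
E_\ell(s,t):=L^\ell_{\ga(s)}h_t-B_\ell(\ga(s))
\end{equation*}
is $\cC^{m+1}$ on $I\times I$. Admissibility gives $E_\ell(s,t)=o(|s-t|^\ell)$ as $s\to t$, so that $(\p_s^jE_\ell)(t,t)=0$ for all $j\leq\ell$ and all $t$. By Taylor's formula in $s$,
\begin{equation*}
E_\ell(s,t)=O(|s-t|^{\ell+1}),\quad\text{locally uniformly on } I\times I.
\end{equation*}
Now fix $s$ and let $t\to s$. The same estimate gives $(\p_t^\ell E_\ell)(s,s)=0$. Writing $h^{(\ell)}_s:=(\p_t^\ell h)(s,\cdot)$, this says that
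\begin{equation}\label{eq:vanish}
L_{\ga(s)}h_s=B(\ga(s)),\qquad L^\ell_{\ga(s)}h^{(\ell)}_s=0\quad(1\leq\ell\leq m).
\end{equation}
Finally, expand $h(t,x)$ in powers of $t-s$, with integral remainder, and substitute $t=\tau(x)$. Near $\ga(s)$ we get
\begin{equation*}
g=\sum_{\ell=0}^m\frac{(\tau-s)^\ell}{\ell!}\,h_s^{(\ell)}+(\tau-s)^{m+1}R,
\end{equation*}
where $R$ is $\cC^m$. The last term has zero $m$-jet at $\ga(s)$. Applying $L_{\ga(s)}$ and using \eqref{eq:vanish}, we obtain $L_{\ga(s)}g=B(\ga(s))$.
\end{proof}

\begin{remark}
The conditions \eqref{eq:adm} with $\ell\geq1$ cannot be dropped. Take $n=m=1$, $D=2$, and the multiplicative system $f_1=0$, $f_1'+f_2=0$ on $X=(0,\infty)$. Then $h_t(x)=(x-t,-1)$ satisfies \eqref{eq:adm} at $a=t$ for $\ell=0$, but $h_x(x)=(0,-1)$ is nowhere a solution.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:spheres} below provides, for each $p\in X$, a semialgebraic $\cC^m$ solution $g_p$ on the complement of finitely many spheres of positive radius centred at $p$. This holds also for $p\notin\overline X$, since we can adjoin $p$ to $X$ as an isolated point at which $A$, $B$ and $F$ are zero. So it holds for all $p\in\Omega$.

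The domain of $g_p$ is $\{q_p\neq0\}$, where $q_p$ is a polynomial and $q_p(p)\neq0$. By Hilbert's basis theorem, finitely many of these polynomials, say $q_1,\ldots,q_N$, have no common zero in $\Omega$. Let $g_1,\ldots,g_N$ be the corresponding solutions, and put
\begin{equation*}
\chi_i:=\max\Big(0,\ 2Nq_i^2-\sum_jq_j^2\Big)^{m+1},\qquad \vp_i:=\chi_i\Big/\sum_j\chi_j.
\end{equation*}
At a point of $\Omega$, $\chi_i$ is positive if $q_i^2$ is the largest of the $q_j^2$, and $\chi_i$ vanishes nearby if $q_i=0$. Hence $g:=\sum_i\vp_ig_i$, with each term extended by zero, is semialgebraic and $\cC^m$ on $\Omega$. For $x\in X$, \eqref{eq:mult} gives
\begin{equation*}
L_xg-B(x)=\sum_iL_x\big(\vp_i\,(g_i-F_x)\big)=0.
\end{equation*}
It therefore remains only to prove the proposition.
\end{proof}

\begin{proposition}\label{prop:spheres}
For every $p\in X$, there are a finite set $S\subset(0,\infty)$ and a semialgebraic $\cC^m$ function $g$ on $U:=\{x\in\IR^n:|x-p|\notin S\}$ such that $L_xg=B(x)$ for all $x\in X\cap U$.
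\end{proposition}

\begin{proof}
We can assume that $p=0$. Replacing $F_x$ by $F_x-F_0$ and $B(x)$ by $B(x)-L_xF_0$, we can also assume that $F_0=0$, so that $B(0)=0$.

Take $S$ as in (S3). Let $I$ be a component of $(0,\infty)\setminus S$, and let $\ga_1(t),\ldots,\ga_r(t)$ be the points of $X$ of norm $t\in I$. Put
\begin{equation*}
\ga_0(t):=0,\qquad \rho_i(t):=\min_{0\leq j<i}|\ga_i(t)-\ga_j(t)|,\quad i=1,\ldots,r.
\end{equation*}
Then $0<\rho_i(t)\leq t$. Fix a semialgebraic $\cC^{2m+1}$ function $\theta(z)$ on $\IR^n$, equal to $1$ near $0$ and to $0$ for $|z|\geq1/2$; a piecewise polynomial function of $|z|^2$ will do. For $t\in I$ and $Q=(Q_1,\ldots,Q_r)\in(\cP^D)^r$, define
\begin{equation}\label{eq:bumps}
h_{t,Q}(x):=\sum_{i=1}^r\rho_i(t)^m\,(\theta Q_i)\Big(\frac{x-\ga_i(t)}{\rho_i(t)}\Big).
\end{equation}
Limits as $t\to0+$ will refer to the component $I$ with left endpoint $0$.

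\begin{claim}\label{claim:interp}
For each $t\in I$, there is a $Q=Q^F(t)$ such that $J_ah_{t,Q}=F_a$ for $a=\ga_1(t),\ldots,\ga_r(t)$. Moreover, $Q^F(t)\to0$ as $t\to0+$.
\end{claim}

\begin{proof}
We choose $Q_1,\ldots,Q_r$ in turn. Suppose that the sum $w$ of the first $i-1$ terms of \eqref{eq:bumps} has the same jets as $F$ at $\ga_0(t),\ldots,\ga_{i-1}(t)$. This holds for $i=1$, because $F_0=0$. The $i$th term vanishes near these points. Adding it produces the jet $F_a$ at $a:=\ga_i(t)$, if we define $Q_i$ by
\begin{equation*}
\rho_i^{m-|\al|}\,\p^\al Q_i(0)=\p^\al(F_a-w)(a),\quad|\al|\leq m.
\end{equation*}
This proves the first assertion.

Let $b$ be one of $\ga_0(t),\ldots,\ga_{i-1}(t)$ with $|a-b|=\rho_i$. Since $J_bw=F_b$, the right-hand side above equals
\begin{equation*}
\p^\al(F_a-F_b)(a)+\p^\al(J_bw-w)(a).
\end{equation*}
The first summand is $o(\rho_i^{m-|\al|})$ as $t\to0+$, by \eqref{eq:Whitney} at the origin. By induction, $Q_1,\ldots,Q_{i-1}\to0$. The factors $\rho_j^m$ in \eqref{eq:bumps} cancel on differentiating $m$ times, so the derivatives of $w$ of order $m$ tend to $0$ uniformly on $\IR^n$. By Taylor's theorem, the second summand is also $o(\rho_i^{m-|\al|})$. Hence $Q_i\to0$.
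\end{proof}

We now replace $Q^F$ by a semialgebraic map. Let
\begin{equation*}
V_t:=\{Q:\ h_{t,Q}\text{ is admissible at }\ga_1(t),\ldots,\ga_r(t)\}.
\end{equation*}
By Claim \ref{claim:interp} and Lemma \ref{lem:diag}\,(2), $V_t$ contains $Q^F(t)$. It is an affine subspace of $(\cP^D)^r$, because $h_{t,Q}$ is linear in $Q$. Let $Q(t)$ be its element of least norm. By Lemma \ref{lem:diag}\,(1), the condition $Q\in V_t$ is a first-order formula in semialgebraic data. Therefore $Q(t)$ is semialgebraic in $t$, and
\begin{equation*}
|Q(t)|\leq|Q^F(t)|\to0\quad\text{as } t\to0+.
\end{equation*}

Having done this on every component $I$, define a semialgebraic function $g$ by
\begin{equation*}
g(0):=0,\qquad g(x):=h_{t,Q(t)}(x),\quad\text{where } t=|x|\in(0,\infty)\setminus S.
\end{equation*}
By (S2), we can add finitely many points to $S$ so that the $\ga_i$, the $\rho_i$ and $Q$ are $\cC^{2m+1}$ outside $S$. Then $g$ is $\cC^m$ on $U\setminus\{0\}$. Lemma \ref{lem:diag}\,(3) applies to $h_{t,Q(t)}$ and each $\ga_i$. So, after adding finitely many further points to $S$, we have $L_xg=B(x)$ for all $x\neq0$ in $X\cap U$. Only the origin remains.

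\begin{claim}\label{claim:flat}
For all $|\al|\leq m$, $\p^\al g(x)\to0$ as $x\to0$.
\end{claim}

\begin{proof}
We treat each summand of \eqref{eq:bumps} separately. Fix $i$, and write $\ga=\ga_i$, $\rho=\rho_i$. By a \emph{term of weight} $\ell\geq0$ we mean a function of $x$, on a punctured neighbourhood of $0$, of the form
\begin{equation*}
c(t)\,\rho(t)^\ell\,\Theta(z),\qquad t=|x|,\quad z=\frac{x-\ga(t)}{\rho(t)},
\end{equation*}
where $c$ is semialgebraic, $c(t)\to0$ as $t\to0+$, and $\Theta\in\cC^\ell(\IR^n)$ has compact support. Every term tends to $0$ as $x\to0$. Each component of the $i$th summand of $g$ is a finite sum of terms of weight $m$, in which the functions $c$ are the coefficients of $Q_i(t)$. It is thus enough to show that a first partial derivative of a term of weight $\ell\geq1$ is a finite sum of terms of weight $\ell-1$.

Since $\nabla t=x/t=(\ga+\rho z)/t$, the gradient of $c\rho^\ell\Theta(z)$ with respect to $x$ is
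\begin{equation*}
\rho^{\ell-1}\Big[c\,\nabla\Theta+\Big((\rho c'+\ell c\rho')\,\Theta-c\,(\ga'+\rho'z)\cdot\nabla\Theta\Big)\Big(\frac{\ga}{t}+\frac{\rho}{t}\,z\Big)\Big],
\end{equation*}
where $\Theta$ and $\nabla\Theta$ are evaluated at $z$. The functions $\ga/t$ and $\rho/t$ are bounded. Applying \eqref{eq:tu} to them shows that $\ga'$ and $\rho'$ are bounded near $0$. Applying it to $c$ shows that $|\rho c'|\leq|tc'|\to0$. So each component of the gradient has the required form.
\end{proof}

By Claim \ref{claim:flat} and the mean value theorem, $g$ is $\cC^m$ near $0$ and $J_0g=0$. Hence $L_0g=0=B(0)$. This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\section{O-minimal generalization}\label{sec:omin}

Semialgebraicity was used only through (S1)--(S3). These facts hold for the definable sets and functions of any o-minimal expansion of the real field: (S1) by definition, (S2) by the monotonicity theorem and $\cC^q$ cell decomposition \cite[Chapts.\,3,\,7]{vdD}, and (S3) by cell decomposition and the properties of dimension \cite[Chapts.\,3,\,4]{vdD}. The auxiliary functions $\tau$, $\theta$, $q_i$ and $\vp_i$ are semialgebraic, and hence definable. Theorem \ref{thm:main} and Corollary \ref{cor:fn} therefore hold with ``definable'' in place of ``semialgebraic'', with the same proofs. This recovers the generalization in \cite[Section 5]{BC}.

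\end{document}
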